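\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\va}{{\vec{a}}}
\newcommand{\Fao}{\mathcal{F}_{\va,\omega}}
\newcommand{\Hao}{\mathcal{H}_{\va,\omega}}
\newcommand{\Qzero}{\mathcal{Q}}
\newcommand{\flip}{\textsc{flip}}

\begin{document}

\title{A short proof of the $d$-dimensional Pirillo theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Labb\'e and Reutenauer characterized Christoffel graphs, among periodic
subgraphs of the hypercubic lattice, by the property of being a translate of
their flip. We prove their theorem in a few lines. The edges of a given
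direction form a subset of a finite abelian group, and the flip replaces one
element of this subset. Adding up its elements before and after the flip shows
that the translation generates the group, and gives the normal vector. The
subset is then visibly an interval.
\end{abstract}

\section{Introduction}

This note concerns a characterization of rational discrete hyperplanes by a
local move. Its model is the theorem of Pirillo \cite{Pir01}, which recognizes a
Christoffel word by the effect of exchanging its first and last letters.

Labb\'e and Reutenauer \cite{LR14} carried that theorem to every dimension. They
replaced words by periodic sets of edges of $\Z^d$, and the exchange of letters
by a flip of the edges at the origin. Aperiodic analogues, in terms of
indistinguishable asymptotic pairs, were later found for sequences \cite{BLS20}
and for multidimensional configurations \cite{BL22}. For periodic graphs, the
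only proof we know is the original one.

That proof follows the orbit of the edge $(0,e_i)$ under the translation $t$. A
lemma lists the effect of one step, according to whether the edge lies in the
graph and whether its image is flipped. An argument by contradiction shows that
the orbit reaches $(-e_i,0)$ after some number $b_i$ of steps, this number is
shown to be unique, and two inductions decide which edges of the orbit are
present. The opposite implication is checked through four inclusions.

Here we replace the study of the orbit by one sum. If $S_i$ is the set of edges
of direction $e_i$ modulo the periods, then the sum of the elements of $S_i$
increases by $|S_i|\,t$ under the translation, and by $-e_i$ under the flip.
Hence
\[
|S_i|\,t=-e_i .
\]
This identity gives the cyclic structure and the normal vector at once, before
anything is known about the shape of the graph. What remains of
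Theorem~\ref{thm:main}, in either direction, is to shift an interval by one. No
earlier result is used, and we do not need the assumption of \cite{LR14} that
$(1,\ldots,1)$ is a period.

The relation $b_it=-e_i$ and the description of Christoffel graphs by intervals
are due to \cite{LR14}; our contribution is the shorter way to reach them.
Comparing the sum of a set with the sum of a translate is itself a standard
device. It is also folklore in additive combinatorics that a finite set which
differs from a translate in one element is a progression together with full
cosets; see \cite{Kem60} for the surrounding theory and \cite{Lew96,Ami09} for
related questions on musical scales. The sum makes that description unnecessary.

Section~\ref{sec:christoffel} contains the definitions. In
Section~\ref{sec:flip} we write the flip modulo the periods, and in
Section~\ref{sec:pirillo} we prove the theorem. The statement printed in
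\cite{LR14} needs two small corrections, without which it is false. They are
built into Theorem~\ref{thm:main} and justified in the appendix
(Section~\ref{sec:appendix}).

\section{Christoffel words and Christoffel graphs}\label{sec:christoffel}

Throughout, $\Z/\omega\Z$ is ordered by its representatives
$0<1<\cdots<\omega-1$.

\subsection{Christoffel words}

Let $0<q<n$ be coprime integers. The \emph{Christoffel word} of length $n$ with
$q$ letters $b$ is the word $w_0\cdots w_{n-1}$ on $\{a,b\}$ in which $w_k=a$
exactly when $kq<(k+1)q$ in $\Z/n\Z$ \cite[Section 1.2]{BLRS08}. For example,
$n=5$ and $q=2$ give the residues $0,2,4,1,3,0$ and the word $aabab$.

\begin{theorem}[Pirillo]\label{thm:pirillo}
Let $m\in\{a,b\}^*$. The words $amb$ and $bma$ are conjugate exactly when $amb$
is a Christoffel word.
\end{theorem}

We shall recover this as the case $d=1$ of Theorem~\ref{thm:main}.

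\subsection{The graph $\Hao$}

Let $e_1,\ldots,e_d$ be the standard basis of $\Z^d$, and let
$\bE_d=\{(u,u+e_i)\mid u\in\Z^d,\ 1\leq i\leq d\}$.

\begin{definition}[Christoffel graph]\label{def:christoffel}
Let $\omega$ and $\va=(a_1,\ldots,a_d)$ be integral, with $0<a_i<\omega$ for all
$i$, and such that the homomorphism
\[
\Fao:\Z^d\to\Z/\omega\Z,\qquad u\mapsto \textstyle\sum_i a_iu_i \bmod\omega
\]
is onto, that is, $\gcd(a_1,\ldots,a_d,\omega)=1$. The \emph{Christoffel graph}
of normal vector $\va$ and width $\omega$ is
\[
\Hao=\{(u,v)\in\bE_d\mid \Fao(u)<\Fao(v)\}.
\]
\end{definition}

Adding $a_i$ increases a residue unless the sum reaches $\omega$. Therefore
\begin{equation}\label{eq:interval}
(u,u+e_i)\in\Hao\iff \Fao(u)\in\{0,1,\ldots,\omega-a_i-1\}.
\end{equation}

\section{Flip and translation modulo the periods}\label{sec:flip}

Let $K$ be a subgroup of finite index of $\Z^d$ and let $G=\Z^d/K$. We use the
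same letter for a vector and for its class in $G$.

\begin{definition}[flip, translate]
Let $\Qzero$ be the set of edges of $\bE_d$ with an endpoint in $K$. For
$M\subseteq\bE_d$ and $t\in\Z^d$, put
\[
\flip(M)=(M\setminus\Qzero)\cup(\Qzero\setminus M),
\qquad
M+t=\{(u+t,v+t)\mid (u,v)\in M\}.
\]
\end{definition}

As in \cite{LR14}, we consider sets $M\subseteq\bE_d$ such that
\begin{equation}\label{eq:legs}
M \text{ is invariant under } K
\quad\text{and}\quad
\Qzero\cap M=\{(u,u+e_i)\mid u\in K,\ 1\leq i\leq d\}.
\end{equation}
By~\eqref{eq:interval}, this holds for $M=\Hao$ and $K=\Ker\Fao$. A set $M$
invariant under $K$ is determined by the $d$ finite sets
\[
S_i=\{u\in G\mid (u,u+e_i)\in M\}.
\]

\begin{lemma}\label{lem:quotient}
Assume \eqref{eq:legs}, and that no $e_i$ lies in $K$. Then $0\in S_i$ and
$-e_i\notin S_i$ for all $i$, and $M=\flip(M+t)$ if and only if
\begin{equation}\label{eq:flip}
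S_i+t=(S_i\setminus\{0\})\cup\{-e_i\}\qquad\text{for all } i.
\end{equation}
\end{lemma}

\begin{proof}
The edge $(u,u+e_i)$ lies in $\Qzero$ when the class of $u$ is $0$ or $-e_i$.
By~\eqref{eq:legs}, it belongs to $M$ in the first case and not in the second.
So \eqref{eq:flip} is the equation $M+t=\flip(M)$, read in each direction $e_i$,
and the flip is an involution.
\end{proof}

The excluded case is of no interest. If $e_i\in K$, the flip only deletes $0$
from $S_i$, so $\flip(M)$ is not a translate of $M$; nor is $K$ the kernel of
any $\Fao$, since $\Fao(e_i)\neq0$. Both conditions in the next theorem then
fail, and we may assume that no $e_i$ lies in $K$.

\section{Pirillo's theorem in dimension $d$}\label{sec:pirillo}

\begin{theorem}[Labb\'e--Reutenauer]\label{thm:main}
Let $K$ be a subgroup of finite index of $\Z^d$ and let $M\subseteq\bE_d$
satisfy~\eqref{eq:legs}. Then $M=\flip(M+t)$ for some $t\in\Z^d$ if and only if
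$M$ is a Christoffel graph $\Hao$ with $\Ker\Fao=K$.
\end{theorem}

\begin{proof}
Suppose that \eqref{eq:flip} holds, and add up, in $G$, the elements of each
side. With $\sigma_i=\sum_{x\in S_i}x$, we get $\sigma_i+|S_i|\,t=\sigma_i-e_i$,
that is,
\begin{equation}\label{eq:sum}
e_i=-|S_i|\,t.
\end{equation}
The $e_i$ generate $G$, hence so does $t$. Let $\omega=|G|$ and identify $G$
with $\Z/\omega\Z$ so that $t=1$. Put $a_i=\omega-|S_i|$; then $0<a_i<\omega$,
as $S_i$ contains $0$ and omits $-e_i$. By~\eqref{eq:sum}, the quotient map
$\Z^d\to G$ sends $e_i$ to $a_i$. So this map is $\Fao$, which is therefore onto
with kernel $K$.

By~\eqref{eq:flip}, every nonzero $x\in S_i$ lies in $S_i+1$, so that
$x-1\in S_i$. Thus $S_i$ is an initial segment of $\Z/\omega\Z$. It has
$\omega-a_i$ elements, and $M=\Hao$ by~\eqref{eq:interval}.

Conversely, let $M=\Hao$ and $K=\Ker\Fao$. Identify $G$ with $\Z/\omega\Z$
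through $\Fao$, and choose $t$ with $\Fao(t)=1$. Adding $1$ to
$S_i=\{0,\ldots,\omega-a_i-1\}$ removes $0$ and inserts $\omega-a_i=-e_i$. This
is~\eqref{eq:flip}.
\end{proof}

In the setting of \cite{LR14}, the group $K$ contains $(1,\ldots,1)$, and the
width must divide $s=\sum_i a_i$ with $0<s/\omega<d$. These requirements are
met: $\omega$ divides $s$ because $\Fao(1,\ldots,1)=0$, and $0<s<d\omega$
because $0<a_i<\omega$.

The proof also says what the parameters are. The width is the index of $K$, and
$a_i$ counts the edges of direction $e_i$ missing from $M$, modulo $K$. The
possible translations are the solutions of $\Fao(t)=1$.

\begin{proof}[Proof of Theorem~\ref{thm:pirillo}]
Write $amb=w_0\cdots w_{n-1}$. Take $d=1$, $K=n\Z$, and let $M$ consist of the
edges $(k,k+1)$ with $w_{k\bmod n}=a$. Then \eqref{eq:legs} holds, and
$\flip(M)$ encodes $bma$ in the same way. By Theorem~\ref{thm:main}, the two
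words are conjugate if and only if $M=\mathcal{H}_{q,n}$ for some $0<q<n$ prime
to $n$. This is the definition of a Christoffel word.
\end{proof}

For example, the letter $a$ occupies the positions $S=\{0,1,3\}$ in $aabab$ and
the positions $\{1,3,4\}$ in $babaa$. Equation~\eqref{eq:sum} reads $3t=-1$ in
$\Z/5\Z$. So $t=3$, and $S$ is the initial segment $\{0,t,2t\}$.

\section{Appendix: The statement of the theorem}\label{sec:appendix}

Theorem~\ref{thm:main} is the last theorem of Section~6 of the arXiv version of
\cite{LR14}, in the form that the proof given there establishes. We explain how
it differs from the printed wording. Nothing here is used above.

Note first that $\Ker\Fao$ is the group of all translations preserving $\Hao$.
Indeed, $0$ is the only element of the segment in~\eqref{eq:interval} whose
predecessor is outside the segment, so a translation of $\Z/\omega\Z$ preserving
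the segment fixes $0$.

\paragraph{The kernel.}
The condition $\Ker\Fao=K$ thus says that $K$ contains every period of $M$. It
is not written in the statement of \cite{LR14}, but the proof of sufficiency
there takes the flip with respect to the kernel. The condition cannot be
dropped. Let $M=\mathcal{H}_{(1,1),2}$ and $K=\langle(1,1),(4,0)\rangle$, and
identify $G$ with $\Z/4\Z$ by $u\mapsto u_1-u_2$. Then $S_1=S_2=\{0,2\}$ and
\eqref{eq:legs} holds. The flip turns $S_1$ into $\{2,3\}$, which is not a
translate of $\{0,2\}$. In terms of words, $abab$ is not conjugate to $bbaa$.

\paragraph{The normal vector.}
In \cite[Section 3.5]{LR14} the $a_i$ are positive with
$\gcd(a_1,\ldots,a_d)=1$. Every such graph that satisfies~\eqref{eq:legs} is
covered by Definition~\ref{def:christoffel}: we may reduce the $a_i$ modulo
$\omega$, and none becomes zero since $(0,e_i)$ is an edge.

For the necessity, however, the right condition is
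$\gcd(a_1,\ldots,a_d,\omega)=1$. The two conditions agree when $\omega=s$, but
not in general. Let $M=\mathcal{H}_{(2,2,2),3}$ and
$K=\Ker\mathcal{F}_{(2,2,2),3}$, so that $M$ is a translate of its flip. Suppose
that $M=\Hao$ with coprime positive $a_i$ and $s/\omega\in\{1,2\}$. The group of
periods has index $3$, so $\omega=3$. Two thirds of the edges of each direction
are missing, so $a_i\equiv2\pmod 3$. Now $s\leq6$ forces $\va=(2,2,2)$, whose
entries are not coprime.

\end{document}
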